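\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathsf{P}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp H\"older stability in a waveguide]{Sharp H\"older stability for the magnetic Schr\"odinger equation in infinite cylindrical domains}
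\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of the magnetic field and the electric potential of the dynamic Schr\"odinger equation in a closed 3D waveguide from the Dirichlet-to-Neumann map. For potentials bounded in $W^{2,\infty}\times W^{1,\infty}$, we determine both unknowns in the uniform norm with H\"older exponent $1/6$. No decay, smallness, gauge or structural condition is imposed. For potentials with $\alpha+1$ and $\alpha$ bounded derivatives, where $\alpha>0$ is arbitrary, the exponent is $\alpha/(\alpha+5)$. On a bounded part of the guide the estimate needs only finitely extended boundary data, and for such data the exponent is optimal. For the operator norm on the entire boundary, no exponent above $\alpha/(\alpha+4)$ is possible.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Consider the cylinder $\Omega:=\omega\times\R$, whose cross section $\omega\subset\R^2$ is a bounded, simply connected $C^2$ domain. We write $x=(x',x_3)$, and $\nu$ is the outer unit normal to $\Gamma:=\pd\Omega$. Given $T>0$ and real, time-independent potentials $A$ and $q$, put $\nabla_A:=\nabla+iA$ and $\Delta_A:=\nabla_A\cdot\nabla_A$, and let $u$ solve
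\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
(i\pd_t+\Delta_A+q)u=0 & \text{in } Q:=(0,T)\times\Omega,\\
u(0,\cdot)=0 & \text{in }\Omega,\\
u=f & \text{on }\Sigma:=(0,T)\times\Gamma.
\end{array}\right.
\end{equation}
The Dirichlet-to-Neumann (DN) map is $\Lambda_{A,q}f:=\nu\cdot\nabla_Au|_\Sigma$. We ask how accurately it determines $q$ and the magnetic field $\d A$, which we identify with $\curl A$.

\subsection{Physical motivations}
Equation \eqref{ibvp} models a charged particle in a long quantum wire, with $A$ and $q$ representing impurities. These have no reason to fade out along the wire, while a measuring device covers a finite length of it. One therefore wants estimates that use finitely extended data and require only that the potentials be bounded at infinity.

\subsection{State of the art}
In a bounded domain, Bellassoued and Choulli \cite{BC} proved H\"older stability for $\d A$ by adapting the geometric optics (GO) method used for wave equations, see \cite{RS}. Simple manifolds are treated in \cite{BD} for $q$ and in \cite{B} for the pair $(\d A,q)$. Time-dependent potentials with prescribed divergence are recovered in \cite{KS}.

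The closest work is that of Bellassoued, Kian and Soccorsi \cite{BKS}, which studies \eqref{ibvp}. Its main result \cite[Theorem 1.2]{BKS} concerns potentials bounded in $W^{2,\infty}\times W^{1,\infty}$, and makes three assumptions on $A_1-A_2=(a_1,a_2,a_3)$. This difference vanishes on $\Gamma$ with its first derivatives. The component $a_3$ is $C^3$ and decays at an integrable rate in $x_3$. Finally,
\begin{equation}\label{old}
\textstyle\sum_{j=1,2}\pd_j(\pd_3a_j-\pd_ja_3)=0\quad\text{in }\Omega.
\end{equation}
The conclusions are uniqueness for $(\d A,q)$ and a H\"older estimate for $\d A$ in $L^\infty(\R;L^2(\omega))$. The exponent produced by the proof is below $10^{-3}$. Stability for $q$ is obtained only for transverse, divergence free differences, and in a negative norm \cite[Theorem 1.4]{BKS}. The general case is left open, for lack of an inverse of $\d$ in the waveguide. With finitely extended data, the difference of the fields is required to reach its maximum in the observed region \cite[Theorem 1.3]{BKS}.

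Stability results for other equations in waveguides carry similar restrictions. For the stationary equation, uniqueness is proved in \cite{Ki2}. The logarithmic estimates of \cite{KSo} assume decay and, for $q$, a prescribed divergence. For the wave equation, the H\"older estimate of \cite{Ki1} is extended in \cite{KZ} to transverse magnetic potentials with equal divergences and small difference. We know of no earlier optimal exponent for \eqref{ibvp}.

\subsection{Well-posedness}
For an open interval $J\subset\R$, set $\Omega_J:=\omega\times J$ and $\Gamma_J:=\pd\omega\times J$. Let $\cD_J$ consist of the restrictions to $\Sigma$ of the functions in $C_0^\infty((0,T]\times\R^2\times J)$. If $A\in W^{1,\infty}$, $q\in L^\infty$ and $f\in\cD_\R$, then \eqref{ibvp} has a unique solution in $C^1([0,T];L^2(\Omega))\cap C([0,T];H^2(\Omega))$, see Subsection \ref{s-ex}. Given two pairs $(A_j,q_j)$, we write $\Lambda_j:=\Lambda_{A_j,q_j}$ and
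$$
\delta_J:=\sup\left\{\norm{(\Lambda_1-\Lambda_2)f}_{L^2((0,T)\times\Gamma_J)};\ f\in\cD_J,\ \norm{f}_{H^{2,1}(\Sigma)}\le1\right\},
$$
where $H^{2,1}(\Sigma):=H^2(0,T;L^2(\Gamma))\cap L^2(0,T;H^1(\Gamma))$. This quantity increases with $J$. By density, it is the operator norm used in \cite{BKS}, for the full DN map if $J=\R$ and for the partial one if $J$ is bounded.

\subsection{Non uniqueness}
If $\Psi\in W^{2,\infty}(\Omega)$ is real and vanishes on $\Gamma$, the substitution $u\mapsto e^{-i\Psi}u$ shows that $\Lambda_{A+\nabla\Psi,q}=\Lambda_{A,q}$. Hence $A_1-A_2$ can be estimated only modulo such gradients.

\subsection{Main results}
For $\alpha>0$, let $\cC^\alpha$ denote the space $C^{m,s}$ with $\alpha=m+s$, $m$ an integer and $0<s\le1$. In particular $\cC^m=W^{m,\infty}$. The admissible potentials form the set
$$
\cP(\alpha,M):=\left\{(A,q)\text{ real};\ \norm{A}_{\cC^{\alpha+1}(\overline\Omega)}+\norm{q}_{\cC^\alpha(\overline\Omega)}\le M\right\}.
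$$
We assume that
\begin{equation}\label{hyp}
\text{either }\pd\omega\text{ is of class }\cC^{\alpha+2},\quad\text{or}\quad\nu\times A_1=\nu\times A_2\text{ on }\Gamma.
\end{equation}
For a smooth cross section, this puts no condition on the potentials. The hypotheses of \cite[Theorem 1.2]{BKS} imply the second alternative, with $\alpha=1$.

\begin{theorem}\label{T1}
Let $\alpha,M>0$, let $(A_j,q_j)\in\cP(\alpha,M)$ for $j=1,2$, and assume \eqref{hyp}. Then
\begin{equation}\label{main}
\norm{\d A_1-\d A_2}_{L^\infty(\Omega)}+\norm{q_1-q_2}_{L^\infty(\Omega)}\le C\,\delta_\R^{\frac{\alpha}{\alpha+5}}.
\end{equation}
Moreover, there is a real Lipschitz function $\Psi$, vanishing on $\Gamma$, such that
$$
\norm{A_1-A_2-\nabla\Psi}_{L^\infty(\Omega)}\le C\,\delta_\R^{\frac{\alpha+1}{\alpha+5}}.
$$
The constant $C$ depends only on $T$, $\omega$, $\alpha$ and $M$.
\end{theorem}

The next result uses finitely extended data. It makes no assumption on where the differences are largest.

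\begin{theorem}\label{T2}
Under the conditions of Theorem \ref{T1}, let $I\Subset J$ be bounded open intervals.

\emph{(i)} There is $L_0=L_0(\omega,\alpha)$ such that, if $J$ contains the $L_0$-neighborhood of $I$, then
\begin{equation}\label{loc}
\norm{\d A_1-\d A_2}_{L^\infty(\Omega_I)}+\norm{q_1-q_2}_{L^\infty(\Omega_I)}\le C(T,\omega,\alpha,M)\,\delta_J^{\frac{\alpha}{\alpha+5}}.
\end{equation}

\emph{(ii)} For arbitrary $I\Subset J$, the left side of \eqref{loc} is at most $C\delta_J^\mu$. Here $\mu>0$ depends only on $\alpha$, and $C$ may also depend on $I$ and $J$.
\end{theorem}

The exponent in \eqref{loc} cannot be improved, even for the magnetic field alone and in the weaker norm of \cite{BKS}.

\begin{theorem}\label{T3}
Let $\alpha,M>0$ and let $I$ be an open interval. Take $(A_2,q_2)=(0,0)$. For each small $\eps>0$ there is $(A_1,q_1)\in\cP(\alpha,M)$, vanishing near $\Gamma$, with $A_1$ transverse and divergence free, such that
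$$
\norm{\d A_1}_{L^\infty(I;L^2(\omega))}\ge c\,\eps^\alpha,\qquad\delta_\R\le C\eps^{\alpha+4},\qquad\delta_J\le C_{|J|}\,\eps^{\alpha+5}
$$
for every bounded interval $J$. The constants are positive and independent of $\eps$, and $C_{|J|}$ depends on $J$ only through its length.
\end{theorem}

\subsubsection{Comments}
With $\alpha=1$, Theorem \ref{T1} removes \eqref{old} and the conditions on $a_3$ from \cite[Theorem 1.2]{BKS}, and it settles the stability of $q$. It holds in the uniform norm, with exponent $1/6$.

The proof gives \eqref{main} with $\delta_\R$ replaced by the smaller quantity $\sup\{\delta_J;\ |J|=2L_0+2\}$. In that form the estimate is optimal, by Theorem \ref{T3}. For $\delta_\R$ itself, our results place the best exponent between $\alpha/(\alpha+5)$ and $\alpha/(\alpha+4)$, and we do not determine it. For $\alpha=1$, the examples of Theorem \ref{T3} satisfy the hypotheses of \cite[Theorem 1.2]{BKS}.

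High frequencies of the unknowns are read from two wave packets, one wavelength wide, that cross at a fixed angle. This is a localized form of the high energy Born approximation, used for boundary data in \cite{Is}. Low frequencies are read from X-ray transforms. There we follow \cite{BKS} in building GO solutions from mollified potentials, and we linearize an exponential as in \cite{B}. In both steps the errors are either negligible or small multiples of a weak norm of the unknown difference. They can thus be absorbed without any loss in the exponent. The use of small oscillating perturbations to prove instability is classical, see \cite{Ma}.

\subsection{Outlines}
Section 2 treats the forward problem and the gauge. Section 3 builds the solutions with which we probe the medium. Section 4 contains the high and low frequency estimates, and Section 5 proves the three theorems.

\section{Analysis of the forward problem}
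We write $a\les b$ if $a\le Cb$, where $C$ is independent of the small parameters and uniform over $\cP(\alpha,M)$. A norm without subscript is an $L^2$ norm or the corresponding operator norm. We put $P_j:=i\pd_t+\Delta_{A_j}+q_j$.

\subsection{Existence and uniqueness result}\label{s-ex}
The operator $H:=-\Delta_A-q$ is self-adjoint on $H^2(\Omega)\cap H^1_0(\Omega)$, see \cite[Section 2.1]{BKS}. For $F\in W^{1,1}(0,T;L^2(\Omega))$, Duhamel's formula therefore gives a unique solution $\psi\in C^1([0,T];L^2)\cap C([0,T];H^2\cap H_0^1)$ of $(i\pd_t-H)\psi=F$, $\psi(0)=0$. This solves \eqref{ibvp} for $f\in\cD_\R$, after subtraction of a smooth extension of $f$.

If $F(0)=0$, then $\norm{\psi(t)}\le\norm F_{L^1L^2}$ and $\norm{H\psi(t)}\le2\norm{\pd_tF}_{L^1L^2}$. Since $\norm{\nabla\psi}^2\les\norm{H\psi}\norm\psi+\norm\psi^2$, we get for $0<h\le1$
\begin{equation}\label{energy}
\sup_t\left(\norm{\psi(t)}+h\norm{\nabla\psi(t)}\right)\les\norm F_{L^1L^2}+h^2\norm{\pd_tF}_{L^1L^2}.
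\end{equation}
The same holds backward in time.

\subsection{Distance to the gauge class}
From now on, $A:=A_1-A_2$ and $q:=q_1-q_2$ are extended by zero outside $\Omega$. The distributional curl of $A$ in $\R^3$ is
$$
B:=\curl A=1_\Omega\,\d A-(\nu\times A)\,\d S_\Gamma.
$$
We call \emph{gauge} a real Lipschitz function vanishing outside $\Omega$. For an open interval $J$, set
\begin{align*}
E_A(J)&:=\min\left\{\norm{A-\nabla\Psi}_{L^\infty(\Omega_J)};\ \Psi\text{ a gauge on }\R^2\times J\right\},\\
E_q(J)&:=\sup\left\{|\seq{q,g}|;\ g\in C_0^\infty(\R^2\times J),\ \norm g_{W^{1,1}}\le1\right\},
\end{align*}
and $E(J):=E_A(J)+E_q(J)$. The minimum exists by the Arzel\`a--Ascoli theorem, and $E(J)\les1$.

On each cross section, two gauges satisfy $\sup|\Psi-\Psi'|\les\sup|\nabla(\Psi-\Psi')|$. Gauges can therefore be glued by a partition of unity in $x_3$, at the cost of a constant factor in the bound for $A-\nabla\Psi$. The next lemma takes the place of an inverse of $\d$.

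\begin{lemma}\label{L-gauge}
We have $E_A(I)\les m$, where $m$ is the supremum of $|\seq{A,Z}|$ over all divergence free $Z\in C_0^\infty(\R^2\times I)^3$ with $\norm Z_{L^1}\le1$.
\end{lemma}
\begin{proof}
The Hahn--Banach theorem gives a real field $W_0$ on $\R^2\times I$, with $|W_0|\le m$, such that $A-W_0$ annihilates these $Z$. Then $A-W_0$ is curl free, so it equals $\nabla\varphi$ for some $\varphi$. Outside $\overline\Omega$ we have $|\nabla\varphi|\le m$. As $\pd\omega$ is a $C^2$ Jordan curve, any two points of $(\R^2\setminus\overline\omega)\times I$ are joined in this set by a path of length comparable to their distance. So $\varphi$ is $Cm$-Lipschitz there. Extend this restriction to a $Cm$-Lipschitz function $\tilde\varphi$ on $\R^2\times I$. Then $\Psi:=\varphi-\tilde\varphi$ is a gauge, and $A-\nabla\Psi=W_0+\nabla\tilde\varphi$.
\end{proof}

\subsection{Orthogonality identity}
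Given a gauge $\Psi$ on $\R^3$, put $W:=A-\nabla\Psi$ and
$$
\cB(u_1,u_2):=\int_Qe^{i\Psi}\left(-iW\cdot\left(\overline{u_2}\,\nabla_{A_1}u_1-u_1\overline{\nabla_{A_2}u_2}\right)-q\,u_1\overline{u_2}\right)\d x\,\d t.
$$

\begin{lemma}\label{L-id}
Let $u_j\in C^1([0,T];L^2)\cap C([0,T];H^2)$ solve $P_ju_j=0$, with $u_1(0)=u_2(T)=0$, $u_1|_\Sigma=f\in\cD_\R$ and $u_2|_\Sigma=g$. Then $\seq{(\Lambda_1-\Lambda_2)f,g}_{L^2(\Sigma)}=\cB(u_1,u_2)$.
\end{lemma}
\begin{proof}
Let $\mathfrak a_j(u,w):=\int_Q(-i\pd_tu\,\overline w+\nabla_{A_j}u\cdot\overline{\nabla_{A_j}w}-q_ju\overline w)$. Green's formula gives $\seq{\Lambda_1f,g}=\mathfrak a_1(u_1,e^{-i\Psi}u_2)$ and $\seq{\Lambda_2f,g}=\mathfrak a_2(\tilde u,u_2)$, where $\tilde u$ solves \eqref{ibvp} for $(A_2,q_2)$. The function $\tilde u-e^{i\Psi}u_1$ vanishes on $\Sigma$ and at $t=0$. Hence $\mathfrak a_2(\tilde u,u_2)=\mathfrak a_2(e^{i\Psi}u_1,u_2)$, by the equation for $u_2$. Now subtract, using
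$$
\nabla_{A_1}(e^{-i\Psi}u_2)=e^{-i\Psi}(\nabla_{A_2}+iW)u_2,\qquad\nabla_{A_2}(e^{i\Psi}u_1)=e^{i\Psi}(\nabla_{A_1}-iW)u_1.\qedhere
$$
\end{proof}

\section{GO solutions}
The following conventions hold up to the end of Subsection \ref{s-pf}.

We fix bounded open intervals $I\Subset J$, put $d:=\frac1{10}\min(1,\dist(I,\R\setminus J))$, and denote by $I_n$ the $nd$-neighborhood of $I$. We let $J^+$ be the $L$-neighborhood of $J$, and abbreviate
$$
\delta:=\delta_J,\qquad E:=E(J^+),\qquad\beta:=\min(\alpha,1/3).
$$
Each statement is asserted for every integer $k\ge\alpha+2$, for $L$ large enough in terms of $\omega$, $d$ and $k$, and for small values of the parameters $h$, $h_0$ and $\ell$. Implicit constants may depend on $k$, $d$ and $|J|$. Once a statement is proved, we freely apply it with a larger $k$, or with other intervals between $I$ and $J$.

Choose $R$ with $\overline\omega\subset\{|x'|<R-3\}$, and set $\cO:=\{x\in\R^3;\ |x'|\le R\}$. We extend $A_j$ and $q_j$ to $\R^3$ with comparable H\"older norms and with support in $\{|x'|<R-2\}$. The differences $A$ and $q$ remain extended by zero. A vector $\theta=(\theta',\theta_3)$ is called \emph{flat} if $4R|\theta_3|<d|\theta'|$.

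For a kernel $K$ we write $K_h:=h^{-3}K(\cdot/h)$. We fix an even mollifier $0\le\rho\in C_0^\infty(\{|x|<1\})$ with integral one, and put $D:=-i\nabla$. The \emph{spectrum} of a function is the support of its Fourier transform. Finally, we shift time so that $(0,T)$ becomes $(-T/2,T/2)$.

\subsection{Probing the medium}
A \emph{probe} is a family $v\in C_0^\infty(\R\times\R^3)$, indexed by $h$, with the following properties for some constant $C_0=C_0(\omega,d)$. It is supported in $\{|t|<C_0h,\ x_3\in I_8\}$. It satisfies $\norm{v(t)}+h^2\norm{v(t)}_{H^2(\R^3)}\les1$. For every $m$,
\begin{equation}\label{probe}
\Big\|\int e^{izt}v\,\d t\Big\|_{H^2(\R^3)}\le C_m|z|^{-m}\quad\text{if }|\im z|=\frac{|\ln h|}h,\ |\re z|\ge\frac{C_0}{h^2}.
\end{equation}
Its \emph{defect} for $P_j$ is $\norm{P_jv}_{L^1L^2(\Omega)}+h^2\norm{\pd_tP_jv}_{L^1L^2(\Omega)}$.

We first show that the correction to a probe does not travel far during the lifetime of the probe. The proof uses the weights of Combes and Thomas \cite{CT}.

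\begin{lemma}\label{L-speed}
Let $v$ be a probe. Let $\psi$ solve $P_j\psi=-P_jv$ in $Q$, $\psi|_\Sigma=0$, and vanish either for $t\le-C_0h$ or for $t\ge C_0h$. Then, for $|t|\le C_0h$, the $H^1$ norm of $\psi(t)$ on $\{x\in\Omega;\ \dist(x_3,J)>L-2\}$ is $O(h^k)$.
\end{lemma}
\begin{proof}
The two cases are symmetric. In the first one, continue $\psi$ as a solution for all times, and put $\kappa:=|\ln h|/h$. For $\im z=\kappa$, the transform $\tilde\psi(z):=\int e^{izt}\psi\,\d t$ solves $(H_j-z)\tilde\psi=F:=(z+\Delta_{A_j}+q_j)\tilde v$. In the inversion formula we have $|e^{-izt}|\le h^{-C_0}$. By \eqref{probe}, the region $|\re z|\ge C_0h^{-2}$ contributes $O(h^\infty)$.

In the remaining region, $\norm F\les h^{-C_0-3}$. Let $\Phi:=ch\kappa\min(\dist(x_3,J),L-2)$ and $y:=e^\Phi\tilde\psi$, and note that $e^\Phi F=F$. Testing the equation with $e^{2\Phi}\tilde\psi$ gives
$$
\norm{\nabla_{A_j}y}^2-\norm{y\nabla\Phi}^2-\seq{(q_j+z)y,y}+2i\im\seq{\nabla_{A_j}y,y\nabla\Phi}=\seq{F,y}.
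$$
The real part yields $\norm{\nabla_{A_j}y}\le C_1h^{-1}\norm y+h\norm F$, with $C_1=C_1(C_0)$. The imaginary part yields $\kappa\norm y\le2ch\kappa\norm{\nabla_{A_j}y}+\norm F$. With $c:=1/(4C_1)$ we obtain $\norm y_{H^1}\les\norm F$. This region thus contributes $O(h^{c(L-2)-2C_0-5})$, and we take $L$ large.
\end{proof}

By gluing, we fix a gauge $\Psi$ such that $|W|\les E_A(J)$ for $x_3\in I_9$, $|W|\les E_A(J^+)$ for $\dist(x_3,J)<L-1$, and $|W|\les1$ everywhere. When $A_1=A_2$ we take $\Psi=0$.

\begin{Prop}\label{P-probe}
For $j=1,2$, let $v_j$ be a probe with defect $\eps_j\les1$ for $P_j$. Then $|\cB(v_1,v_2)|\les E(J)$, and
$$
\left|\seq{(\Lambda_1-\Lambda_2)v_1,v_2}_{L^2(\Sigma)}-\cB(v_1,v_2)\right|\les(\eps_1+\eps_2)E(J)+\eps_1\eps_2E+h^k.
$$
\end{Prop}
\begin{proof}
Apply Lemma \ref{L-id} to $u_j=v_j+\psi_j$, where $\psi_1$ is the forward correction of Lemma \ref{L-speed} and $\psi_2$ the backward one. Only the times $|t|<C_0h$ contribute. Extended by zero, $\psi_j(t)$ lies in $H^1(\R^3)$, and $\norm{\psi_j}+h\norm{\nabla\psi_j}\les\eps_j$ by \eqref{energy}.

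At a fixed time, suppose that $w_1,w_2\in H^1(\R^3)$ and that one of them is supported in $\{x_3\in I_8\}$. The space integral in $\cB(w_1,w_2)$ is then at most $CE(J)(\norm{w_1}_{H^1}\norm{w_2}+\norm{w_1}\norm{w_2}_{H^1})$. For the term containing $q$, this follows by estimating $e^{i\Psi}w_1\overline{w_2}$ in $W^{1,1}$. After integration in time, this handles $\cB(v_1,v_2)$, $\cB(v_1,\psi_2)$ and $\cB(\psi_1,v_2)$.

Split $\cB(\psi_1,\psi_2)$ with a cutoff that equals one for $\dist(x_3,J)\le L-2$ and vanishes for $\dist(x_3,J)\ge L-1$. The inner part is $O(\eps_1\eps_2E)$ by the same argument. The outer part is $O(h^k)$ by Lemma \ref{L-speed}.
\end{proof}

\subsection{Building wave packets}
We need probes with defect $O(h^{1+\beta})$. As the coefficients are rough, we obtain them from an evolution truncated in frequency.

Fix one of the pairs $(A_j,q_j)$, a point $x_0$, a vector $\theta\ne0$ and $\eta\in(0,1)$. In the variables $y=(x-x_0)/h$ and $s=t/h^2$, we have $h^2P_j=i\pd_s+\Delta+\cV$, where
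$$
\cV=2ihA_j(x_0+hy)\cdot\nabla+h^2b(x_0+hy),\qquad b:=i\nabla\cdot A_j-|A_j|^2+q_j.
$$
Let $\chi_*\in C_0^\infty(\{|\xi|<\eta/10\})$ be real, even and equal to one near $0$. Let $\cV_*$ be the symmetric operator obtained by applying $\chi_*(D)$ to the coefficients of $\cV$. Since $A_j\in\cC^{1+\beta}$ and $b\in\cC^\beta$, the coefficients of $\cV-\cV_*$ are $O(h^{2+\beta})$, and each coefficient $c$ of $\cV_*$ satisfies
\begin{equation}\label{coef}
|c|\les h,\qquad|\nabla c|\les h^2,\qquad|\nabla^2c|\les h^{2+\beta}.
\end{equation}
Write $\mathsf B_a:=\{|\xi-\theta|<a\eta\}$. Take a real $\chi\in C_0^\infty(\mathsf B_2)$ equal to one on $\mathsf B_{1.8}$. Then $G:=\chi(D)\cV_*\chi(D)$ is self-adjoint, with $\norm G\les h$.

If $\tilde\chi\in C_0^\infty(\mathsf B_3)$, integration by parts shows that the convolution kernel $\mathsf k_s$ of $e^{is\Delta}\tilde\chi(D)$ obeys
\begin{equation}\label{ker}
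|\mathsf k_s(y)|\le C_m(1+|y-2s\theta|)^{-m}\quad\text{if }|y-2s\theta|\ge8\eta|s|.
\end{equation}

\begin{lemma}\label{L-pack}
Let $\phi$ have spectrum in $\mathsf B_1$ and $\norm\phi\les1$. Then $w(s):=e^{is(\Delta+G)}\phi$ has spectrum in $\mathsf B_2$. For $|s|\les1/h$, $l\in\{0,1\}$ and $N\ge1+\eta|s|$, it satisfies
\begin{gather}
\norm{(\cV-G)\pd_s^lw}\les h^{2+\beta},\qquad\norm{w-e^{is\Delta}\phi}_{H^1}\les h|s|,\label{pa}\\
\norm{\pd_s^lw}_{H^1(|y-2s\theta|>10N)}\les N^{-2}+h^{1+\beta}+\norm\phi_{L^2(|y|>N/2)}.\label{pb}
\end{gather}
\end{lemma}
\begin{proof}
The claim on the spectrum and the second bound in \eqref{pa} follow from Duhamel's formula. The function $\pd_sw$ is the solution with datum $\phi':=i(\Delta+G)\phi$. This datum has spectrum in $\mathsf B_{1.1}$, and $\norm{\phi'}_{L^2(|y|>N)}\les N^{-2}+\norm\phi_{L^2(|y|>N/2)}$, because $\phi'=i(\Delta\chi(D)+G)\phi$ and this operator has a rapidly decreasing kernel. The arguments below for $l=0$ therefore also cover $l=1$.

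Take $\chi_0\in C_0^\infty(\mathsf B_{1.3})$ equal to one on $\mathsf B_{1.2}$, and $\chi_1\in C_0^\infty(\mathsf B_{1.6})$ equal to one on $\mathsf B_{1.5}$. By \eqref{coef}, $\norm{[\chi_n(D),G]}\les h^2$. Duhamel's formula gives $\norm{(1-\chi_0(D))w}\les h$. Since $[\chi_1(D),G]\chi_0(D)=0$, a second application gives $\norm{(1-\chi_1(D))w}\les h^2$. Now $(\cV_*-G)\chi_1(D)=0$, so $\norm{(\cV_*-G)w}\les h^3$. This proves \eqref{pa}.

Next let $U(s):=e^{-is\Delta}e^{is(\Delta+G)}$, which is the unitary evolution generated by $e^{-is\Delta}Ge^{is\Delta}$. Commuting this generator with $y_n$ amounts to commuting $G$ with $y_n-2sD_n$. Here $y_n$ differentiates the Fourier multipliers in $G$, and $D_n$ differentiates its coefficients. By \eqref{coef}, the first commutators are $O(h)$ and the second ones are $O(h+s^2h^{2+\beta})$. Duhamel's formula gives
$$
\norm{[y_n,U(s)]}\les1,\qquad\norm{[y_m,[y_n,U(s)]]}\les1+|s|^3h^{2+\beta}.
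$$
Let $\zeta=\zeta_0(y/N)$, where $\zeta_0\in C_0^\infty(\{|y|<2\})$ equals one for $|y|\le1$. Write $\zeta_0$ as a Fourier integral and use twice the inequality $\norm{[e^{i\xi\cdot y},X]}\le\norm{[\xi\cdot y,X]}$. We get
$$
\norm{1_{|y|>2N}\,U(s)\,1_{|y|<N}}\le\norm{[\zeta,[\zeta,U(s)]]}\les N^{-2}(1+|s|^3h^{2+\beta})\les N^{-2}+h^{1+\beta}.
$$
Finally, $w$ and its derivatives in $y$ have the form $e^{is\Delta}\tilde\chi(D)U(s)\phi$. Hence \eqref{ker} yields \eqref{pb}.
\end{proof}

Assume now that $\theta$ is flat and that $x_0\in\cO\cap\{x_3\in I_4\}$. Put $\tau_0:=2R/|\theta'|$, choose a small $r\le d/2$, and take $\eta:=r/(20\tau_0)$. Assume also that $\norm\phi_{L^2(|y|>r/(20h))}\les h^2$. With $\zeta_0$ as above, and $\zeta_1\in C_0^\infty(-\tau_0,\tau_0)$ equal to one on $[-\tau_0/2,\tau_0/2]$, define the \emph{packet}
\begin{equation}\label{packet}
v(t,x):=\zeta_1\Big(\frac th\Big)\,\zeta_0\Big(\frac{x-x_0-2t\theta/h}r\Big)\,h^{-3/2}w\Big(\frac t{h^2},\frac{x-x_0}h\Big).
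\end{equation}
We shall use only unit vectors $\theta$ and finitely many others, determined by $\omega$ and $d$.

\begin{lemma}\label{L-trace}
The packet $v$ is a probe with defect $O(h^{1+\beta})$ for $P_j$, and
\begin{equation}\label{trace}
\norm v_{L^2(\Sigma)}+h^4\norm v_{H^{2,1}(\Sigma)}\les1.
\end{equation}
Suppose further that a line $x_*+\R\theta$ is nowhere tangent to $\Gamma$, that $r$ is small enough in terms of this line, and that $|x_0-x_*|<r$. Then the left side of \eqref{trace} is $O(h^{1/2})$.
\end{lemma}
\begin{proof}
By flatness, $v$ is supported in $\{x_3\in I_6\}$. The operator $\Delta+G$ is bounded on functions with spectrum in $\mathsf B_2$. Hence all derivatives $(h^2\pd_t)^l(h\pd_x)^\gamma v$ are bounded in $L^2(\R^3)$. Moreover, for $C_0$ large, each integration by parts in \eqref{probe} gains a factor $(h|z|)^{-1}\les|z|^{-1/2}$. So $v$ is a probe.

If $|t|\ge h\tau_0/2$, then $v(t)$ vanishes near $\overline\Omega$, so $\zeta_1$ does not contribute to the defect. The derivatives of the other cutoff are supported where \eqref{pb} applies with $N=r/(10h)$. Together with \eqref{pa}, this gives $\norm{P_jv(t)}_{L^2(\Omega)}+h^2\norm{\pd_tP_jv(t)}_{L^2(\Omega)}\les h^\beta$. The bound on the defect follows. The inequality $\norm v_{L^2(\Gamma)}^2\les\norm v\norm v_{H^1}$, applied to $v$ and its derivatives, gives \eqref{trace}.

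In the transversal case, the line meets $\Gamma$ at finitely many points. For small $r$, the part of $\Gamma$ within distance $3r$ of the line is a finite union of pieces in which every chord makes an angle at least $c$ with $\pm\theta$. Here $c>0$ does not depend on $r$. Let $S$ be one such piece, written in the variable $y$. For $y,y'\in S$ we have
$$
|y-y'-2(s-s')\theta|\ge c'(|y-y'|+|s-s'|).
$$
So \eqref{ker} applies at $(s-s',y-y')$ when $r$ is small. Schur's test and a $TT^*$ argument give $\norm{e^{is\Delta}\tilde\chi(D)F}_{L^2(\R\times S)}\les\norm F$, uniformly in $h$. Since $\int\norm{Gw}\,\d s\les1$ over $|s|\le\tau_0/h$, Duhamel's formula and Minkowski's inequality bound $w$ in $L^2((-\tau_0/h,\tau_0/h)\times S)$. The same applies to its derivatives. Returning to $(t,x)$ produces the factor $h^{-3/2}h^2=h^{1/2}$.
\end{proof}

\section{Preliminary estimates}

\subsection{High frequencies}
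\begin{Prop}\label{P-high}
Uniformly for $K$ in a bounded subset of $C_0^\infty(\R^3)$, we have
$$
h\norm{K_h*B}_{L^\infty(\R^2\times I)}+h\norm{K_h*q}_{L^\infty(\R^2\times I)}\les h^{-4}\delta+h^\beta E+h^k.
$$
\end{Prop}
\begin{proof}
\emph{Step 1: Two crossing packets.} Fix $x_*\in\{|x'|\le R-1\}\times\overline{I_2}$, $\xi_0\ne0$ and $p\perp\xi_0$. Suppose that $\theta_\pm:=p\pm\xi_0/2$ are flat and that the lines $x_*+\R\theta_\pm$ are nowhere tangent to $\Gamma$. Take $r$ small and $|x_0-x_*|<r$. Let $v_+$ be a packet for $P_1$ with direction $\theta_+$, and $v_-$ a packet for $P_2$ with direction $\theta_-$. We choose their data $\phi_\pm$ independent of $h$, with $0\le\widehat\phi_\pm\in C_0^\infty$ and $\widehat\phi_\pm(\theta_\pm)>0$. Proposition \ref{P-probe} and Lemma \ref{L-trace} give
\begin{equation}\label{h1}
|\cB(v_+,v_-)|\les h^{-3}\delta+h^{1+\beta}E+h^{k+1}.
\end{equation}

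Let $w^0_\pm:=e^{is\Delta}\phi_\pm$. By \eqref{ker}, the product $w_+^0\overline{w_-^0}$ is a Schwartz function of $(s,y)$. Put
$$
g_0:=\int_\R w_+^0\overline{w_-^0}\,\d s,\qquad Z_0:=-i\int_\R\left(\overline{w_-^0}\nabla w_+^0-w_+^0\overline{\nabla w_-^0}\right)\d s.
$$
The integration in $s$ forces the two frequencies to have equal length. Thus, with a constant $c>0$,
\begin{equation}\label{h2}
(\widehat g_0,\widehat Z_0)(\xi)=\frac c{|\xi|}\int_{\xi^\perp}(1,2p')\,\widehat\phi_+(p'+\xi/2)\,\widehat\phi_-(p'-\xi/2)\,\d p'.
\end{equation}
In particular $\nabla\cdot Z_0=0$.

We compare $w_+\overline{w_-}$ with $w_+^0\overline{w_-^0}$ in $L^1(\d s\,\d y)$, allowing one derivative on either factor. By \eqref{pa}, the times $|s|\le h^{-1/3}$ contribute $O(h^{1/3})$. For larger $|s|$, the balls $\{|y-2s\theta_\pm|\le10(1+\eta|s|)\}$ are disjoint. By \eqref{pb} and \eqref{ker}, both products are then $O(s^{-2}+h^{1+\beta})$ in $L^1(\d y)$. The total over $|s|\les1/h$ is $O(h^\beta)$.

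The product of $e^{i\Psi}$ with the cutoffs equals $e^{i\Psi(x_0)}+O(h|y|+h|s|)$, and its $y$-gradient is $O(h)$. Replacing $\nabla_{A_j}$ by $\nabla$ also causes a relative error $O(h)$. Finally, $\norm{h^{-1}F((\cdot-x_0)/h)}_{W^{1,1}}\les h\norm F_{W^{1,1}}$ for any $F$, and $g_0,Z_0$ contribute $O(h^\infty)$ outside $\{x_3\in I_8\}$. Hence
$$
\cB(v_+,v_-)=he^{i\Psi(x_0)}\int\big(W(x_0+hy)\cdot Z_0-hq(x_0+hy)g_0\big)\d y+O(h^{1+\beta}E+h^{k+1}).
$$
As $\nabla\cdot Z_0=0$, we may replace $W$ by $A$. By \eqref{h1}, the pair $(g,Z)=(g_0,Z_0)$ satisfies
\begin{equation}\label{h3}
\left|\int\big(A(x+hy)\cdot Z(y)-hq(x+hy)g(y)\big)\d y\right|\les h^{-4}\delta+h^\beta E+h^k
\end{equation}
for $|x-x_*|<r$.

\emph{Step 2: Choice of the directions.} The vectors $\theta_\pm$ are flat for all $p$ in a nonempty open subset of $\xi_0^\perp$, as one sees by taking $p$ long and horizontal. The directions of the lines through $x_*'$ that are tangent to $\pd\omega$ form a null set. This is Sard's theorem for the angle at which $x_*'$ sees a point of $\pd\omega\setminus\{x_*'\}$.

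If $\xi_0$ is not horizontal, then $p\mapsto\theta_\pm'$ is an affine bijection of $\xi_0^\perp$ onto $\R^2$. Otherwise it maps $\xi_0^\perp$ onto a line that misses the origin. In both cases, almost every $p$ in our open set is allowed in Step 1.

Choose three such points $p_1,p_2,p_3$ that are not collinear, and let $(g_l,Z_l)$ be the corresponding pairs. By \eqref{h2}, $(\widehat g_l,\widehat Z_l)(\xi_0)$ is a positive multiple of $(1,2p_l+O(r))$. For small $r$, the three vectors $(\widehat g_l,\widehat Z_l)(\xi)$ thus form a basis of $\R\times\xi^\perp$ for all $\xi$ near $\xi_0$. Every Schwartz pair $(g,Z)$ with $\nabla\cdot Z=0$ and spectrum near $\xi_0$ is therefore a sum $\sum_lm_l*(g_l,Z_l)$, with Schwartz functions $m_l$. The left side of \eqref{h3} is bounded on $\R^3$, so \eqref{h3} holds for $(g,Z)$ when $|x-x_*|<r/2$.

We now use a partition of unity in $\xi$, and then compactness in $x_*'$. It follows that \eqref{h3} holds on $\R^2\times I_2$ for every fixed Schwartz pair with $\nabla\cdot Z=0$ and compact spectrum in $\R^3\setminus\{0\}$. For $|x'|>R-1$ it is trivial. Using the pairs $(g,0)$ and $(0,\curl(ge_n))$, we obtain for each such $g$
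\begin{equation}\label{h4}
|g_\ell*B|+|g_\ell*q|\les\ell^{-5}\delta+\ell^{\beta-1}E+\ell^{2k}\quad\text{on }\R^2\times I_2.
\end{equation}

\emph{Step 3: Summation.} Let $\widehat\Phi\in C_0^\infty$ equal one near $0$, and put $g:=\Phi-\Phi_2$. With $\ell_0:=h^{1-\beta}$, we have $B=\Phi_{2\ell_0}*B+\sum_\ell g_\ell*B$, where $\ell$ runs over $\ell_0,\ell_0/2,\ldots$. As $B=\curl W$, the first term is $O(E/\ell_0+h^k)$ on $\R^2\times I_1$.

Write $g=\tilde g*g$, where $\tilde g$ is also a Schwartz function with compact spectrum in $\R^3\setminus\{0\}$. Then $\norm{K_h*\tilde g_\ell}_{L^1}\les\min(1,(\ell/h)^6)$, and the mass of this kernel in $\{|x|>d\}$ is $O(\ell^\infty)$. Also $|g_\ell*B|\les1/\ell$ everywhere. Summing \eqref{h4} with these weights gives the claim for $B$. The proof for $q$ is the same, with the first term estimated by the definition of $E_q$.
\end{proof}

\begin{Corollary}\label{C-point}
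With $\Theta(h):=h^{-4}\delta+h^\beta E+h^{\alpha+1}$, we have
$$
h\norm{\d A}_{L^\infty(\Omega_I)}+h\norm q_{L^\infty(\Omega_I)}+\norm{\nu\times A}_{L^\infty(\Gamma_I)}\les\Theta(h).
$$
\end{Corollary}
\begin{proof}
Let $x\in\Omega_I$. By the interior cone condition, we can choose $K$ in a fixed bounded subset of $C_0^\infty$ such that $K_h(x-\cdot)$ is supported in $\Omega$, $\int K=1$, and the moments of $K$ of orders $1,\ldots,\lceil\alpha\rceil$ vanish. Taylor's formula gives
\begin{equation}\label{taylor}
\d A(x)=K_h*B(x)+O(h^\alpha),\qquad q(x)=K_h*q(x)+O(h^\alpha).
\end{equation}
This bounds the first two terms.

For the third, we may assume that $\pd\omega$ is $\cC^{\alpha+2}$. Take tangential and normal Cartesian coordinates $(y',y_3)$ at $x\in\Gamma_I$. Test $B$ against $h^{-2}K^0(y'/h)\zeta(y_3/h)$, where $K^0\in C_0^\infty(\R^2)$ has the same moment properties and $\zeta\in C_0^\infty(\R)$ equals one near $0$. The result is $O(\Theta(h))$ by Proposition \ref{P-high}. So is the contribution of $1_\Omega\d A$, by what we just proved. Since $\nu\times A$ and the area element are $\cC^{\alpha+1}$ functions of $y'$, the surface contribution is $-(\nu\times A)(x)+O(h^{\alpha+1})$.
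\end{proof}

From here to the end of Subsection \ref{s-pf}, $h_0>0$ is a small number such that
\begin{equation}\label{h0}
\delta\le h_0^{\alpha+5}.
\end{equation}

\begin{lemma}\label{L-moll}
Let $g\in C_0^\infty(\R^2\times I)$. Let $Z$ be a smooth divergence free field on $\R^3$ that vanishes on $\cO\cap\{x_3\notin I\}$. For $\ell\ge h_0$, put $m(\ell):=h_0^{\alpha+1}+\ell^\beta E+\ell^k$. Then
$$
|\seq{q,g-\rho_\ell*g}|\les m(\ell)\norm{\nabla g}_{L^1},\qquad|\seq{A,Z-\rho_\ell*Z}|\les m(\ell)\norm Z_{L^1(\cO)}.
$$
\end{lemma}
\begin{proof}
Write $\rho-\rho_2=\nabla\cdot K$ with $K\in C_0^\infty(\R^3)^3$. Since $\nabla\cdot Z=0$,
\begin{equation}\label{tele}
(\rho_h-\rho_{2h})*Z=h\curl\int Z(\cdot-y)\times K_h(y)\,\d y.
\end{equation}
The field $Z-\rho_\ell*Z$ is the sum of these terms over $h=\ell/2,\ell/4,\ldots$. By Proposition \ref{P-high} and \eqref{h0}, the terms with $h\ge h_0$ contribute $O(m(\ell)\norm Z_{L^1(\cO)})$. The others add up to $Z-\rho_{h_1}*Z$, with $h_0\le h_1<2h_0$.

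To treat this remainder, we remove the tangential jump of $A$. If $\nu\times A=0$, put $A':=0$. Otherwise the tangential part $A_t$ of $A|_\Gamma$ is bounded in $\cC^{\alpha+1}$. Corollary \ref{C-point} and interpolation give $|A_t|+h_0|\nabla A_t|\les\Theta(h_0)$ on $\Gamma_{I_1}$. We then let $A'$ be the extension of $A_t$ along the inner normals, cut off at distance $h_0$ from $\Gamma$, and zero outside $\Omega$.

In both cases $\curl(A-A')$ has no surface part, and $|A'|+h_0|\curl(A-A')|\les\Theta(h_0)$ on $\R^2\times I_1$. We estimate the pairing of the remainder with $A'$ directly, and its pairing with $A-A'$ by \eqref{tele}. Both are $O(\Theta(h_0)\norm Z_{L^1(\cO)})$, and $\Theta(h_0)\les m(\ell)$.

For $q$, use $(\rho_h-\rho_{2h})*g=h\int K_h(y)\cdot\nabla g(\cdot-y)\,\d y$. Apply Proposition \ref{P-high} for $h\ge h_0$, and the bound $h_0|q|\les\Theta(h_0)$ for $h<h_0$.
\end{proof}

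\subsection{$X$-ray transform}
For a flat unit vector $\theta$, let $\cT_\theta(I)$ be the set of $\varphi\in C^\infty(\R^3)$ that satisfy $\theta\cdot\nabla\varphi=0$ and vanish on $\cO\cap\{x_3\notin I\}$. Put $\gamma:=\beta/60$.

\begin{lemma}\label{L-X}
For $\varphi\in\cT_\theta(I)$, we have $|\seq{A,\theta\varphi}|\les(h_0^{\alpha+2}+h_0^{2\gamma}E)\norm\varphi_{C^2(\cO)}$, uniformly in $\theta$.
\end{lemma}
\begin{proof}
Let $X(x):=\int_\R\theta\cdot A(x+s\theta)\,\d s$. This function does not change when $A$ is replaced by $W$. Put $\varpi(x):=\theta'\cdot x'/|\theta'|^2$ and $\pi(x):=x_3-\theta_3\varpi(x)$. Then $\theta\cdot\nabla\varpi=1$, $\theta\cdot\nabla\pi=0$, and $|\pi-x_3|<d/4$ on $\cO$.

\emph{Step 1: A nonlinear estimate.} We claim that for $\varphi\in\cT_\theta(I_4)$,
\begin{equation}\label{x1}
\left|\int_{\theta^\perp}(e^{-iX}-1)\varphi\right|\les\left(h^{-3}\delta+h^{1/5}E+h^k\right)\norm\varphi_{C^2(\cO)}.
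\end{equation}
Assume $\norm\varphi_{C^2(\cO)}=1$, and set $\ell:=h^{2/5}$, $A_1^\ell:=\rho_\ell*A_1$ and $A_2^\ell:=\rho_\ell*(A_1-A)$. Then $\norm{A_j^\ell-A_j}_{L^2(\Omega_J)}\les\ell^{1/2}$, and the derivatives of $A_j^\ell$ of order $n$ are $O(\ell^{-n})$.

Let $\varphi_1:=\varphi$. Let $\varphi_2$ be a smooth function of $\pi$, equal to one for $\pi\in I_5$ and supported in $\{\pi\in I_6\}$. Take a real $a\in C_0^\infty(-1,1)$ with $\norm a=1$, and $\zeta\in C_0^\infty(\{|x'|<R\})$ equal to one near $\overline\omega$. Define
$$
v_j:=e^{i(\theta\cdot x/h-t/h^2)}\,a\Big(\varpi-\frac{2t}h\Big)\,\zeta\,\varphi_j\exp\Big(-i\int_{-\infty}^0\theta\cdot A_j^\ell(x+s\theta)\,\d s\Big).
$$
Integration by parts in $t$ shows that these are probes. In $Q$ we have $P_jv_j=2h^{-1}\theta\cdot(A_j^\ell-A_j)v_j+O(\ell^{-2})$, and each derivative $h^2\pd_t$ costs a bounded factor. So the defects are $O(\ell^{1/2}+h\ell^{-2})=O(h^{1/5})$. Pointwise bounds give $\norm{v_1}_{H^{2,1}(\Sigma)}\norm{v_2}_{L^2(\Sigma)}\les h^{-3}$.

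In $\cB(v_1,v_2)$, the term containing $q$ is $O(h\ell^{-1}E)$. So are the magnetic terms in which no derivative falls on $e^{i\theta\cdot x/h}$. Moreover $\norm{A-\rho_\ell*A}_{L^1(\R^2\times J)}\les\ell$, and $\Psi(x)=\int_{-\infty}^0\theta\cdot\nabla\Psi(x+s\theta)\,\d s$. Therefore
$$
\cB(v_1,v_2)=\int\theta\cdot W\exp\Big(-i\int_{-\infty}^0\theta\cdot W(x+s\theta)\,\d s\Big)\varphi\,\d x+O(h^{1/5}E).
$$
The integral equals $i\int_{\theta^\perp}(e^{-iX}-1)\varphi$. Proposition \ref{P-probe} now gives \eqref{x1}.

\emph{Step 2: $X$ is small.} Here we use only $E\les1$. Take $\ell:=h_0^{1/30}$, and let $Y$ be defined like $X$, with $\rho_\ell*A$ in place of $A$. Then $Y$ is $C\ell^{-1}$-Lipschitz. Lemma \ref{L-moll}, applied to the fields $Z=\theta\varphi$, gives $|X-Y|\les\ell^\beta$ a.e. on $\theta^\perp\cap\{\pi\in I_2\}$.

Apply \eqref{x1} with $h=\ell^{45}$ to a nonnegative bump on $\theta^\perp$, of mass one and radius $\ell^2$. Its $C^2$ norm is $O(\ell^{-8})$, and $\delta\le\ell^{150}$. We obtain $|e^{-iY}-1|\les\ell^\beta$ on the strip $\theta^\perp\cap\{\pi\in I_1\}$. This strip is connected, and $Y$ is continuous and vanishes far from $\Omega$. Hence $|Y|\les\ell^\beta$ on the strip, and $|X|\les\ell^\beta=h_0^{2\gamma}$ a.e. there.

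\emph{Step 3: Linearization.} On the same strip, $|X|\les E$. Thus $|e^{-iX}-1+iX|\les h_0^{2\gamma}E$. We conclude by \eqref{x1} with $h=h_0$.
\end{proof}

Horizontal lines do not see the longitudinal component of $A$. We recover it by tilting them, which is what makes \eqref{old} unnecessary.

\begin{lemma}\label{L-lowA}
For every divergence free $Z\in C_0^\infty(\R^2\times I)^3$,
$$
|\seq{A,Z}|\les\left(h_0^{\alpha+2-\gamma}+h_0^\gamma E\right)\norm Z_{W^{10,1}}.
$$
\end{lemma}
\begin{proof}
Let $\widehat Z(\xi,x_3)$ be the Fourier transform of $Z$ in $x'$. For $\xi\ne0$, write $(\xi,0)=|\xi|\mathbf e$, with $\mathbf e=(\cos\vartheta,\sin\vartheta,0)$, and put $\mathbf n:=(-\sin\vartheta,\cos\vartheta,0)$. For $f\in C_0^\infty(I)$ and small $a$, consider the field
$$
Y[f]:=(\mathbf n+ae_3)\,e^{i|\xi|\mathbf e\cdot x}f(x_3-a\,\mathbf n\cdot x).
$$
It has the form $\theta\varphi$ with $\varphi\in\cT_\theta(I_1)$. At $a=0$,
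\begin{align*}
\pd_aY[f]&=e^{i\xi\cdot x'}\big(fe_3-(\mathbf n\cdot x)f'\,\mathbf n\big),\\
\pd_\vartheta Y[f]&=e^{i\xi\cdot x'}\big(-f\,\mathbf e+i|\xi|(\mathbf n\cdot x)f\,\mathbf n\big).
\end{align*}
Since $i|\xi|\,\mathbf e\cdot\widehat Z+\pd_3\widehat Z_3=0$, it follows that at $a=0$,
$$
e^{i\xi\cdot x'}\widehat Z=Y[\mathbf n\cdot\widehat Z]+\pd_aY[\widehat Z_3]+\pd_\vartheta Y\big[\pd_3\widehat Z_3/(i|\xi|)\big],
$$
where the functions in brackets are frozen when differentiating.

All these fields are divergence free, so they pair with $A$ as they do with $W$. Replace the two derivatives by difference quotients of step $h_0^\gamma$. The Taylor remainders, paired with $W$, are $O(h_0^\gamma E\seq\xi^2\norm f_{C^2})$. Lemma \ref{L-X} bounds the quotients. Hence
$$
|\seq{A,Z}|\les\left(h_0^{\alpha+2-\gamma}+h_0^\gamma E\right)\int_{\R^2}(1+|\xi|^{-1})\seq\xi^2\norm{\widehat Z(\xi,\cdot)}_{C^3}\,\d\xi.
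$$
It remains to note that $\norm{\widehat Z(\xi,\cdot)}_{C^3}\les\seq\xi^{-6}\norm Z_{W^{10,1}}$.
\end{proof}

\subsection{Electric potential estimation}
\begin{lemma}\label{L-lowq}
For every $g\in C_0^\infty(\R^2\times I)$,
$$
|\seq{q,g}|\les\left(h^{-5}(\delta+E_A(J))+h^{\beta^2/3}E+h^k\right)\norm g_{W^{10,1}}.
$$
\end{lemma}
\begin{proof}
Denote the factor in parentheses by $\Xi$. Let $\theta$ be a horizontal unit vector, $r=d/2$ and $x_0\in\cO\cap\{x_3\in I_4\}$. Take $\varphi_1,\varphi_2\in C_0^\infty(\{|x-x_0|<r/40\})$, bounded in $H^3$. Let $v_j$ be the packet for the pair $(A_1,q_j)$ with datum
$$
\phi_j(y):=h^{3/2}e^{i\theta\cdot y}(\chi_*(hD)\varphi_j)(x_0+hy).
$$
The defect of $v_1$ for $P_2$ is $O(1)$. Put $\tilde\Lambda:=\Lambda_{A_1,q_2}$. We apply Proposition \ref{P-probe} first to $(A_1,q_1)$ and $(A_1,q_2)$, and then to $(A_2,q_2)$ and $(A_1,q_2)$. This gives
\begin{align*}
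\Big|\seq{(\Lambda_1-\tilde\Lambda)v_1,v_2}+\int_Qqv_1\overline{v_2}\Big|&\les h^{1+\beta}E+h^{k+1},\\
|\seq{(\Lambda_2-\tilde\Lambda)v_1,v_2}|&\les E_A(J)+h^{1+\beta}E+h^{k+1}.
\end{align*}
Together with \eqref{trace}, these yield $|\int_Qqv_1\overline{v_2}|\les h\,\Xi$.

We now compute $v_1\overline{v_2}$ in $W^{1,1}$. Write $h^{-3/2}w_j=e^{i(\theta\cdot y-s)}a_j(\tau,x)$, with $\tau=t/h$. Then $(i\pd_\tau+2i\theta\cdot\nabla+h\Delta+G_j')a_j=0$, where
$$
G_j'=\chi(\theta+hD)\left(-2\theta\cdot A_*+2ihA_*\cdot\nabla+hb_*\right)\chi(\theta+hD),
$$
with $A_*:=\chi_*(hD)A_1$ and $b_*:=\chi_*(hD)(i\nabla\cdot A_1-|A_1|^2+q_j)$. The operator $G_j'$ is self-adjoint, and $\norm{[\nabla,G_j']}\les1$ by \eqref{coef}. The evolution is therefore bounded on $H^1(\R^3)$ for $|\tau|\le\tau_0$. Furthermore,
$$
\norm{A_*-A_1}_{W^{1,\infty}}+h\norm{A_*}_{W^{2,\infty}}+h\norm{b_*}_{W^{1,\infty}}\les h^\beta,
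$$
and $1-\chi(\theta+hD)$ is $O(h)$ from $H^2$ to $H^1$. Hence $G_j'+2\theta\cdot A_1$ is $O(h^\beta)$ from $H^2$ to $H^1$.

With $\ell:=h^{\beta/3}$, put
$$
a_j^\ell:=\varphi_j(x-2\tau\theta)\exp\Big(-i\int_0^{2\tau}\theta\cdot(\rho_\ell*A_1)(x-s\theta)\,\d s\Big).
$$
This function is $O(1)$ in $H^1$ and $O(\ell^{-2})$ in $H^3$. It solves the equation of $a_j$ up to an error $O(\ell^\beta+h^\beta\ell^{-2})$ in $H^1$, and $\norm{a_j-a_j^\ell}_{H^1}\les h$ at $\tau=0$. So $\norm{a_j-a_j^\ell}_{H^1}\les h^{\beta^2/3}$. The exponentials cancel in $a_1^\ell\overline{a_2^\ell}$, and thus
$$
\norm{a_1\overline{a_2}-(\varphi_1\overline{\varphi_2})(\cdot-2\tau\theta)}_{W^{1,1}}\les h^{\beta^2/3}.
$$
In $\Omega$, the cutoffs in \eqref{packet} equal one on the support of the main term. Choose $\varphi_2=1$ on $\{|x-x_0|<r/80\}$ and $\varphi_1$ supported in this ball. We obtain
$$
\Big|\int q(x)\int_\R\varphi_1(x-2\tau\theta)\,\d\tau\,\d x\Big|\les\Xi\norm{\varphi_1}_{H^3}.
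$$
By a partition of unity, this holds for all smooth $\varphi_1$ supported in $\cO\cap\{x_3\in\overline I\}$.

On $\Omega$, each $\varphi\in\cT_\theta(I)$ equals such an inner integral, where $\varphi_1$ is the product of $\varphi$ with a fixed bump in $\theta\cdot x$ and a cutoff in the other horizontal variable. Hence $|\seq{q,\varphi}|\les\Xi\norm\varphi_{C^3(\cO)}$, uniformly in $\theta$. Take $\varphi=e^{i\xi\cdot x'}\widehat g(\xi,x_3)$ with $\theta'\perp\xi$, and integrate over $\xi\in\R^2$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{s-pf}
We first combine the estimates of Section 4, under the assumption \eqref{h0} and with $k$ large in terms of $\alpha$. Put $c_1:=\beta\gamma/11$.

In Lemma \ref{L-gauge}, split $Z=(Z-\rho_\ell*Z)+\rho_\ell*Z$, with $\ell=h_0^{\gamma/11}$. Since $\norm{\rho_\ell*Z}_{W^{10,1}}\les\ell^{-10}\norm Z_{L^1}$, Lemmas \ref{L-moll} and \ref{L-lowA} bound $E_A(I)$. Adding Corollary \ref{C-point} with $h=h_0$, we find
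\begin{equation}\label{f1}
E_A(I)+h_0\left(\norm{\d A}_{L^\infty(\Omega_I)}+\norm q_{L^\infty(\Omega_I)}\right)\les h_0^{\alpha+1}+h_0^{c_1}E(J^+).
\end{equation}

Split the test functions for $E_q(I)$ in the same way. Use Lemma \ref{L-lowq} for the intervals $I_1\Subset I_2$, and bound $E_A(I_2)$ by \eqref{f1}. This gives
$$
E_q(I)\les m(\ell)+\ell^{-10}\left(h^{-5}(h_0^{\alpha+1}+h_0^{c_1}E)+h^{\beta^2/3}E+h^k\right).
$$
Take $h=h_0^{c_1/6}$ and $\ell=h^{\beta^2/33}$. Then $\ell^{-10}h^{-5}\le h_0^{-11c_1/12}$ and $\ell^{-10}h^{\beta^2/3}=\ell$. With $c_2:=c_1\beta^3/198$, we arrive at
\begin{equation}\label{f2}
E(I)\les h_0^{\alpha+1-c_1}+h_0^{c_2}E(J^+).
\end{equation}

For Theorem \ref{T2}(i), it suffices to treat $|I|\le2$. Let $L=L(\omega,\alpha)$ correspond to $d=1/10$. Put $I^0:=I$, and let $I^{n+1}$ be the $(L+1)$-neighborhood of $I^n$. Choose an integer $n_0\ge(\alpha+1)/c_2$, and set $L_0:=(n_0+1)(L+1)$.

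Suppose that $J\supset I^{n_0+1}$ and $\delta_J\le h_0^{\alpha+5}$. For $n\le n_0$, both \eqref{f1} and \eqref{f2} apply to $I^n$ and its $1$-neighborhood, with $E(I^{n+1})$ on the right. Starting from $E(I^{n_0+1})\les1$ and using \eqref{f2} $n_0$ times, we get $E(I^1)\les h_0^{\alpha+1-c_1}$. Then \eqref{f1} gives
$$
E_A(I)\les h_0^{\alpha+1},\qquad\norm{\d A}_{L^\infty(\Omega_I)}+\norm q_{L^\infty(\Omega_I)}\les h_0^\alpha.
$$
If $\delta_J$ is small and positive, take $h_0=\delta_J^{1/(\alpha+5)}$. If $\delta_J=0$, let $h_0\to0$. Otherwise the a priori bounds suffice. This proves \eqref{loc}, together with $E_A(I)\les\delta_J^{(\alpha+1)/(\alpha+5)}$.

The constants are invariant under translation in $x_3$. Applying these two bounds to the intervals $(n-1,n+1)$, $n\in\mathbb Z$, and gluing the gauges, we obtain Theorem \ref{T1}.

For Theorem \ref{T2}(ii), one application of \eqref{f2} gives $E(I_1)\les h_0^{c_2}$. By \eqref{taylor}, the left side of \eqref{loc} is $O(h^{-1}E(I_1)+h^\alpha)$ for all small $h$. We choose $h=h_0^{c_2/(\alpha+1)}$, and then $h_0$ as before. \qed

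\subsection{Proof of Theorem \ref{T3}}
We may assume that $0\in I$. Fix a real $\chi\in C_0^\infty(\omega)\setminus\{0\}$ and an open set $\omega'\Subset\omega$ containing its support. Put $\mathbf a:=(\pd_2\chi,-\pd_1\chi,0)$. Let $\varphi$ be a real Schwartz function on $\R$, with $\varphi'(0)\ne0$ and spectrum in $\{1\le|\tau|\le2\}$. Define
$$
A_1:=\eps^{\alpha+1}\varphi(x_3/\eps)\,\mathbf a(x'),\qquad q_1:=|A_1|^2.
$$
After multiplying $\chi$ by a small constant, we have $(A_1,q_1)\in\cP(\alpha,M)$. The lower bound on $\d A_1$ is seen at $x_3=0$. Moreover $\Delta_{A_1}+q_1=\Delta+V$, where $V:=2iA_1\cdot\nabla$ is symmetric.

\smallskip
\noindent\emph{Step 1: Reduction to a stationary estimate.} Let $H_1=-\Delta-V$ and $H_2=-\Delta$ carry Dirichlet conditions, and put $\mathsf R:=(H_2-z)^{-1}$. The solution of $(H_j-z)u=0$, $u|_\Gamma=f$, is $\sP_j(z)f$, where $\sP_j(z)^*=-\pd_\nu(H_j-\bar z)^{-1}$. The difference $\mathsf D(z)$ of the stationary DN maps satisfies
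\begin{equation}\label{o1}
\begin{aligned}
\seq{\mathsf D(z)f,g}&=-\seq{V\sP_1(z)f,\sP_2(\bar z)g},\\
\pd_z\mathsf D(z)&=\sP_2(\bar z)^*\sP_2(z)-\sP_1(\bar z)^*\sP_1(z).
\end{aligned}
\end{equation}
Let $\vartheta:=\eps$ if $J$ is bounded, and $\vartheta:=\eps^{1/2}$ if $J=\R$. For $\lambda\in\R$, put $z:=\lambda+i$ and $\sigma:=|z|^{1/2}\ge1$. We shall prove that
\begin{equation}\label{goal}
|\seq{\mathsf D(z)f,g}|\les\eps^{\alpha+3}\vartheta^2\sigma^4
\end{equation}
for all unit vectors $f,g\in L^2(\Gamma_J)$.

This implies the theorem. Indeed, extend $f\in\cD_J$ beyond $t=T$, with compact support and comparable $H^2(\R_+;L^2(\Gamma_J))$ norm. The solutions on $(0,T)$ are unchanged. The Laplace transform on the line $\im z=1$ and Plancherel's theorem then give $\delta_J\les\eps^{\alpha+3}\vartheta^2$.

Denote by $\norm\cdot_p$ the norm of $L^p(\R;L^2(\omega))$, and by $\norm\cdot_p'$ that of $L^p(\R;L^2(\omega'))$. We use two standard inequalities. The first is Rellich's: for $w\in H^2(\Omega)\cap H_0^1(\Omega)$, and $\zeta=1$ or $\zeta=e^{-|x_3-a|}$,
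\begin{equation}\label{rell}
\int_\Gamma\zeta|\pd_\nu w|^2\les\int_\Omega\zeta\left(|\nabla w|^2+\sigma^2|w|^2+|(\Delta+\lambda)w|\,|\nabla w|\right).
\end{equation}
It comes from the multiplier $\zeta\,\tilde\nu(x')\cdot\nabla\overline w$, where $\tilde\nu$ is a $C^1$ extension of $\nu$. The second is the interior estimate
\begin{equation}\label{int}
\norm{\nabla^nu}_p'\le C_n\sigma^n\norm u_p\quad\text{if }(\Delta+z')u=0\text{ in }\Omega,\ |z'|\les\sigma^2.
\end{equation}
To see it, cut off the decaying fundamental solution of $-\Delta+\sigma^2$ to a small ball. The resulting kernel $\Phi$ satisfies $(-\Delta+\sigma^2)\Phi=\delta_0+\Phi'$, with $\sigma\norm{\nabla\Phi}_{L^1}+\norm{\nabla\Phi'}_{L^1}\les1$. Away from $\Gamma$ we have $u=(z'+\sigma^2)\Phi*u-\Phi'*u$. Differentiate and iterate.

\smallskip
\noindent\emph{Step 2: Large energies.} For $1\le\kappa\le\sigma$, the function $w=(H_j-\lambda\pm i\kappa)^{-1}F$ satisfies $\sigma\norm w+\norm{\nabla w}+\norm{(\Delta+\lambda)w}\les\sigma\kappa^{-1}\norm F$. By \eqref{rell} and duality, $\norm{\sP_j(\lambda\pm i\kappa)}\les\sigma/\kappa$. The first formula in \eqref{o1}, the symmetry of $V$ and \eqref{int} give $\norm{\mathsf D(\lambda+i\sigma)}\les\sigma$. Integrating the second formula in $\kappa$ gives $\norm{\mathsf D(z)}\les\sigma^2$. This implies \eqref{goal} if $\eps^{\alpha+5}\sigma^2\ge1$. We assume from now on that
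\begin{equation}\label{range}
\eps^{\alpha+5}\sigma^2\le1.
\end{equation}

\smallskip
\noindent\emph{Step 3: Free solutions.} Let $m\in C_0^\infty(-1/4,1/4)$ be real, even and equal to one on $[-1/8,1/8]$. The superscripts $\flat$ and $\sharp$ denote application of $m(\eps D_3)$ and $1-m(\eps D_3)$. By the choice of $\varphi$,
\begin{equation}\label{vertex}
m(\eps D_3)Vm(\eps D_3)=0,\qquad\norm{Vw}_1\les\eps^{\alpha+2}\norm{\nabla w}_\infty'.
\end{equation}

On the transverse Dirichlet mode with eigenvalue $\lambda_n$, the operator $\mathsf R$ is convolution with $\mathsf g_n=ie^{ik_n|x_3|}/(2k_n)$, where $k_n^2=z-\lambda_n$ and $\im k_n>0$. We have $|k_n|\ge1$, $\lambda_n\le\sigma^2+|k_n|^2$, and $1/\im k_n=2|\re k_n|\les\min(|k_n|,\sigma)$. Hence both $\mathsf g=\mathsf g_n$ and $\mathsf g=\mathsf g_n^\sharp$ satisfy
$$
|k_n|\norm{\mathsf g}_{L^\infty}+\norm{\mathsf g'}_{L^\infty}\les1,\qquad|k_n|^2\norm{\mathsf g}^2+\norm{\mathsf g'}^2\les\min(|k_n|,\sigma).
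$$
In addition, $\norm{\mathsf g_n^\sharp}_{L^\infty}+\norm{\mathsf g_n^\sharp}^2\les\eps$. For $|k_n|\ge1/(16\eps)$ this follows from the last display. Otherwise the Fourier transform of $\mathsf g_n^\sharp$ is $O(\tau^{-2})$ and is supported in $\{|\tau|\ge1/(8\eps)\}$. For $\norm F_1=1$, we deduce
\begin{equation}\label{res}
\begin{aligned}
\sigma\norm{\mathsf RF}_p+\norm{\nabla\mathsf RF}_p&\les\sigma\qquad(p=2,\infty),\\
\norm{\mathsf R^\sharp F}_\infty\les\eps,\qquad\norm{\nabla\mathsf R^\sharp F}_\infty&\les1+\eps\sigma,\\
\sigma^2\norm{\mathsf R^\sharp F}_2^2+\norm{\nabla\mathsf R^\sharp F}_2^2&\les\eps\sigma^2+\sigma.
\end{aligned}
\end{equation}
The same bounds hold at $\bar z$.

Put $u:=\sP_2(z)f$ and $v:=\sP_2(\bar z)g$. Insert \eqref{res} in \eqref{rell}, with the exponential weight if $J$ is bounded and with $\zeta=1$ if $J=\R$. By duality, $\norm u_\infty\les\sigma$ and $\norm{u^\sharp}_\infty\les\vartheta(\sigma+1/\eps)$.

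The function $u^\sharp$ also solves the Helmholtz equation. Its spectrum in $x_3$ lies in $\{|\tau|\ge1/(8\eps)\}$, so $\norm{\nabla^nu^\sharp}'_\infty\les\eps^2\norm{\pd_3^2\nabla^nu^\sharp}'_\infty$. We use this when $\eps\sigma\le1$. With \eqref{int}, we obtain
\begin{equation}\label{free}
\norm{\nabla^nu^\flat}_\infty'\les\sigma^{n+1},\qquad\norm{\nabla^nu^\sharp}_\infty'\les\vartheta\sigma^{n+1}\min(1,\eps\sigma),\qquad n\le2.
\end{equation}
The same holds for $v$.

By \eqref{vertex} and \eqref{res}, the operators $V\mathsf R^\flat$ and $V\mathsf R^\sharp$ have norms $O(\eps^{\alpha+2}\sigma)$ and $O(\eps^{\alpha+2}(1+\eps\sigma))$ on $L^1(\R;L^2(\omega))$, and $(V\mathsf R^\flat)^2=0$. By \eqref{range}, $(V\mathsf R)^2$ has norm $O(\eps^\alpha)$. Since $\sP_1(z)f=u+\mathsf RV\sP_1(z)f$, we get the convergent expansion
$$
\seq{\mathsf D(z)f,g}=-\sum_{n\ge0}T_n,\qquad T_n:=\seq{(\mathsf RV)^nu,Vv}.
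$$

\smallskip
\noindent\emph{Step 4: The term $T_0$.} We have $\seq{Vu^\flat,v^\flat}=0$. By \eqref{vertex} and \eqref{free}, $|\seq{Vu^\sharp,v^\sharp}|\les\eps^{\alpha+3}\vartheta^2\sigma^4$.

For the mixed terms, take Fourier transforms in $x_3$ and put $\mathsf L:=2i\mathbf a\cdot\nabla_{x'}$. The equations for $u$ and $v$ give
$$
(\tau'^2-\tau^2)\seq{\mathsf L\widehat u(\tau),\widehat v(\tau')}_{L^2(\omega)}=\seq{[\Delta_{x'},\mathsf L]\widehat u(\tau),\widehat v(\tau')}_{L^2(\omega)}.
$$
Let $\tilde m\in C_0^\infty(-1/3,1/3)$ equal one on $[-1/4,1/4]$. Then $S(\tau,\tau'):=\tilde m(\tau)\widehat\varphi(\tau'-\tau)/(\tau'^2-\tau^2)$ belongs to $C_0^\infty(\R^2)$, and
$$
\seq{Vu^\flat,v^\sharp}=c\,\eps^{\alpha+4}\iint S(\eps\tau,\eps\tau')\seq{[\Delta_{x'},\mathsf L]\widehat{u^\flat}(\tau),\widehat{v^\sharp}(\tau')}_{L^2(\omega)}\,\d\tau\,\d\tau'.
$$
The commutator has order two and is supported in $\omega'$. Writing $S$ as a Fourier integral and using \eqref{free}, we get $|\seq{Vu^\flat,v^\sharp}|\les\eps^{\alpha+4}\vartheta\sigma^4$. The other mixed term is symmetric. As $\eps\le\vartheta$, we conclude that $|T_0|\les\eps^{\alpha+3}\vartheta^2\sigma^4$.

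\smallskip
\noindent\emph{Step 5: The terms $T_n$, $n\ge1$.} Split $u$, $v$ and each of the $n$ factors $\mathsf R$ into their $\flat$ and $\sharp$ parts. By \eqref{vertex}--\eqref{free}, each of the $2^{n+2}$ resulting terms is at most $\sigma^2(C\eps^{\alpha+2}\sigma)^{n+1}$.

This bound improves by $\vartheta\le\eps^{1/2}$ for each of $u^\sharp$ and $v^\sharp$. It improves by $\eps$ if the leftmost resolvent, which is not differentiated, is $\mathsf R^\sharp$. If $\eps\sigma\ge1$, it also improves by $\eps$ for every other $\mathsf R^\sharp$. In a nonzero term, each of the $n+1$ factors $V$ has a $\sharp$ neighbor, by \eqref{vertex}. A resolvent is the neighbor of two such factors, while $u$ and $v$ are neighbors of one each. Therefore
$$
|T_n|\le\sigma^2(C\eps^{\alpha+5/2}\sigma)^{n+1}\quad\text{if }n=1\text{ or }\eps\sigma\ge1.
$$
By \eqref{range}, $\eps^{\alpha+5/2}\sigma\le\eps^{\alpha/2}$, so these terms add up to $O(\eps^{2\alpha+5}\sigma^4)$. If $\eps\sigma\le1$, the first bound gives $\sum_{n\ge2}|T_n|\les\eps^{3\alpha+6}\sigma^5\le\eps^{3\alpha+5}\sigma^4$. This proves \eqref{goal}, and with it Theorem \ref{T3}. \qed

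\end{document}
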